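\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Ga{\mathbb G_a}
\def\O{{\cal O}}
\def\m{\mathfrak m}
\def\tr{\mathop{\rm tr}\nolimits}
\let\pa\partial
\let\ov\overline

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\rem{\refstepcounter{theorem}\paragraph{Remark \thetheorem}}
\def\example{\refstepcounter{theorem}\paragraph{Example \thetheorem}}
\def\proof{\noindent{\bf Proof }\ }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{Characteristic Classes for $PO(n)$, $PU(n)$ and $PSp(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The group $PO(n)=O(n)/\{\pm1\}$ is a maximal compact subgroup of
$GO(n,\C)/\C^*$, the group of projective transformations preserving a smooth
quadric in ${\bf P}^{n-1}$. Thus $H^*(BPO(n))$ is the ring of characteristic
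classes of bundles of smooth quadrics. (All cohomology has coefficients in
$k=\Z/(2)$.) We study it together with its unitary and symplectic analogues.
Write $G(n)$ for any one of $O(n)$, $U(n)$, $Sp(n)$, and $PG(n)$ for its
quotient by the centre.

For odd $n$ the ring $H^*(BPG(n))$ is polynomial. The first difficult case,
$n\equiv2\pmod4$, was treated for the adjoint classical groups by Kono and
Mimura [K-M] and by Toda [T], who also computed $H^*(BPU(4))$. Holla and Nitsure
determined $H^*(BGO(n))$ for all even $n$ in [H-N-1]. In [H-N-2] they asked for
its subring of quadric invariants, and found generators, using Toda's work, when
$n\equiv2\pmod 4$ or $n=4$. For general multiples of $4$, the results known to
us are partial. They include computations for $BPU(n)$ in low degrees ([Gu],
[F-Z-Z-Z]) and surjectivity onto the Weyl group invariants [C-G].

Our main result is that there is a sharp change of behaviour at $16$.
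\begin{quote}\it
The ring $H^*(BPG(n))$ is detected on elementary abelian $2$-subgroups,
equivalently has no non-zero nilpotent element, if and only if $n$ is not
divisible by $16$.
\end{quote}
For every $n$ not divisible by $16$ we also determine the cohomology additively.
The Rothenberg--Steenrod spectral sequence collapses, so that the associated
graded ring is the cohomology of an explicit complex, and we give a closed
formula for its Poincar\'e series. These are Theorems \ref{main} and
\ref{nilpotent} below. We do not give a presentation of the ring by generators
and relations, and the additive structure for $16\mid n$ remains open.

Among connected groups, nilpotent classes mod $2$ were known for some spin groups
and $E_7$ (Kono and Yagita [K-Y]) and for a quotient of $SU(2)^3$ (Kameko [Ka]).
At odd primes $p$, Fan [F] has shown that detection fails for $PU(p^2)$.

The argument runs as follows. Regard $H^*(BO(n))=k[w_1,\ldots,w_n]$ as the ring
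of functions on monic polynomials of degree $n$. Tensoring with a line bundle
translates the roots, so the additive group $\Ga$ acts on this ring. The
derivation studied in [H-N-1] is the first order part of the action. The
cohomology $R_n$ of the whole action is the $E_2$-term of the spectral sequence.

Filtering pairs of polynomials by their greatest common divisor reduces the study
of $R_n$ to powers of $2$, so the new case is $R_8$. After inverting one class,
$R_8$ can be read off from $R_4$ by means of the Koszul complex of [H-N-1]. The
main difficulty is to show that nothing of positive degree is lost in this
localization. We express this as the surjectivity of a differential in a local
cohomology spectral sequence, and then determine that differential by duality.
For $16\mid n$ we write down a nilpotent class on the centralizer of an elementary
abelian subgroup, and prove that it is non-zero using an alternating trilinear
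form.

Section 2 contains the algebra. Section 3 relates it to classifying spaces.
Sections 4 and 5 treat the cases $16\nmid n$ and $16\mid n$. Section 6 applies the
result to the quadric invariants of [H-N-2].

\section{Translation of monic polynomials}

\subsection{The rings $R_n$}

Let $X_n$ be the affine space over $k$ of polynomials
$$x^n+w_1x^{n-1}+\cdots+w_n=(x+x_1)\cdots(x+x_n).$$
An element $t\in\Ga$ acts by adding $t$ to each root. We give $t$ and the $x_i$
{\it weight} $1$. For any graded affine $\Ga$-scheme $Y$, put
$$R(Y)=H^*(\Ga,\O(Y)),\qquad R_n=R(X_n).$$
This is a commutative ring, graded by cohomological {\it degree}, written as a
superscript, and by weight. In particular $R_n^0$ is the ring of translation
invariant symmetric polynomials. Let $P_n(s,z)$ be the Poincar\'e series of $R_n$,
where $s$ records degree and $z$ records weight.

We have $H^*(\Ga,k)=\Theta=k[y_0,y_1,\ldots]$, where $y_i$ is the class of the
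$1$-cocycle $t^{2^i}$. Let $\pa_i\varphi$ be the coefficient of $t^{2^i}$ in the
translate of $\varphi\in\O(Y)$. The distribution algebra of $\Ga$ is
$k[\pa_0,\pa_1,\ldots]/(\pa_0^2,\pa_1^2,\ldots)$. Hence $R(Y)$, as a module over
$R^0(Y)\otimes\Theta$, is the cohomology of the complex
\begin{equation}\label{complex}
K(Y)=\O(Y)\otimes\Theta,\qquad d=\sum_{i\ge0}\pa_i\otimes y_i .
\end{equation}
On $X_n$ the operator $\pa_0$ is the derivation $w_i\mapsto(n-i+1)w_{i-1}$ of
[H-N-1]. Since $\prod_i(1+z^{2^i})^{-1}=1-z$, taking Euler characteristics gives
\begin{equation}\label{euler}
P_n(-1,z)=\prod_{i=2}^n(1-z^i)^{-1}.
\end{equation}
Define invariants $f_j\in R_n^0$ of weight $j$ by
$$F_n(T)=\prod_{i<j}(T+x_i+x_j)=\sum_j f_j\,T^{\binom n2-j}.$$

\subsection{Three lemmas on powers of two}

As $X_1=\Ga$, we have $R_1=k$. Now fix $q=2^r\ge2$, and put
$$R=R_q,\qquad \Theta_r=k[y_0,\ldots,y_{r-1}],\qquad \m=(y_0,\ldots,y_{r-1}).$$
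Let $I$ be the kernel of $R\to R[1/y_0]$. Part (b) of the next lemma is an analogue
of the spectral sequence of Greenlees [Gr] for finite groups.

\begin{lemma}\label{local}
{\bf (a)} $I$ equals the local cohomology module $H^0_\m(R)$.

{\bf (b)} There is a spectral sequence with $E_2^{j,i}=H^j_\m(R)^i$, whose
differentials $d_e:E_e^{j,i}\to E_e^{j+e,i-e+1}$ preserve weight and are linear
over $R^0\otimes\Theta$, such that $E_\infty^{j,i}=0$ for $i+j>0$.
\end{lemma}

\proof (a) Apply the additive map $u\mapsto u+u^2$ to $t$ and to all the roots. This
induces a ring endomorphism $Sq$ of $R$ with $Sq(y_i)=y_i+y_{i+1}$. If $c$ has weight
$w$, then $Sq(c)$ is $c$ plus terms of weights between $w+1$ and $2w$. Suppose that
$y_i^{2^e}c=0$, with $2^e>w$. Applying $Sq$ and taking the component of weight
$2^{i+e+1}+w$ gives $y_{i+1}^{2^e}c=0$. So each element of $I$ is killed by a power
of every $y_i$.

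(b) Filter $\O(X_q)$ by powers of the invariant ideal $(w_1,\ldots,w_{q-1})$, and
refine by the weight in these variables. The filtration is finite in each weight.
Its quotients are copies of $k[w_q]$ with $w_q\mapsto w_q+t^q$, that is, of the
module $k[t^q]$. The complex $k[t^q]\otimes k[y_r,y_{r+1},\ldots]$ with differential
$\sum_{i\ge r}\pa_i\otimes y_i$ is a reindexed copy of $K(X_1)$, so it has cohomology
only in degree $0$. It follows that, with $N=\bigcap_{i\ge r}\ker\pa_i\subset\O(X_q)$,
the inclusion $N\otimes\Theta_r\subset K(X_q)$ is a quasi-isomorphism.

Tensor $K(X_q)$ over $\Theta_r$ with the \v Cech complex
$\bigotimes_{i<r}(\Theta_r\to\Theta_r[1/y_i])$. The result is quasi-isomorphic to
$N\otimes H^r_\m(\Theta_r)[-r]$, which is zero in positive degrees. The filtration by
\v Cech degree gives the spectral sequence. \qed

\begin{lemma}\label{invert}
Suppose that the ring $R_{q/2}$ is generated by the $y_i$ and $f_j$. Then $R[1/y_0]$
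is generated by $y_0^{-1}$, the $y_i$ and the $f_j$. It has a multiplicative
filtration, finite in each bidegree, with associated graded ring
$$k[y_0^{\pm1},y_1]\otimes R_{q/2},$$
in which the elements $y_i$ and $f_j$ of $R_{q/2}$ are represented by the elements
$y_{i+2}$ and $f_{4j}$ of $R$.
\end{lemma}

\proof Filter $K(X_q)[1/y_0]$ by powers of $(y_1,y_2,\ldots)$. This complex is finite
dimensional in each bidegree, and the first differential is $\pa_0\otimes y_0$. By
Section 2 of [H-N-1], $(\O(X_q),\pa_0)$ is the Koszul complex of the regular sequence
$w_1,w_3,\ldots,w_{q-1}$ over $k[w_{2i-1},w_{2i}^2]$. Its homology is therefore
$k[w_2^2,w_4^2,\ldots,w_q^2]$.

This homology embeds, by restriction, into the functions on polynomials with doubled
roots $x_1,x_1,\ldots,x_{q/2},x_{q/2}$. The image is the ring of symmetric polynomials
in $x_1^4,\ldots,x_{q/2}^4$. It is a copy of $\O(X_{q/2})$ on which $\pa_1$ acts as zero
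and $\pa_{i+2}$ acts as $\pa_i$. So the next page is
$k[y_0^{\pm1},y_1]\otimes R_{q/2}$.

The polynomial $F_q$ restricts to $T^{q/2}\prod_{i<j}(T^4+x_i^4+x_j^4)$, so $f_{4j}$
acts on this page as $f_j\in R_{q/2}$. By hypothesis the page is generated by $1$ over
$\Theta[1/y_0][f_1,f_2,\ldots]$. Hence there are no more differentials, and $R[1/y_0]$
is a quotient of this ring with the quotient filtration. \qed

Let $U\subset X_q$ be the invariant subspace of polynomials
$x^q+\sum_{j<r}d_jx^{2^j}+c$. Put $\Omega=R(U)$ and $D_j=d_j^{q/2}$, and let
$\rho:R\to\Omega$ be the restriction. The roots of such a polynomial form a coset of
an additive group, so
\begin{equation}\label{dickson}
\rho(F_q)=\Big(T^{q-1}+\sum_{j<r}d_jT^{2^j-1}\Big)^{q/2}.
\end{equation}
Thus the non-zero $\rho(f_j)$ with $j>0$ are exactly $D_0,\ldots,D_{r-1}$. Let
$B\subset\Omega$ be the subring generated by all the $y_i$ and the $D_j$.

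\begin{lemma}\label{top}
{\bf (a)} $\Omega=\Theta_r[d_0,\ldots,d_{r-1}]$, and in this ring
$y_{r+i}=\sum_j d_j^{2^i}y_{j+i}$ for $i\ge0$. In particular $R_2=k[f_1,y_0]$.

{\bf (b)} For $q=4$, the ring $B$ is free over $\Theta_2[D_0,D_1]$ with basis $1,y_2$.
For $q=8$, it is free over $\Theta_3[D_0,D_1,D_2]$ with basis $y_3^iy_4^j$, where
$0\le i\le3$ and $0\le j\le1$. In both cases $\Omega\cap B[1/y_0]=B$.
\end{lemma}

\proof (a) The group fixes the $d_j$ and sends $c$ to $c+t^q+\sum d_jt^{2^j}$. Filtering
by powers of $(d_0,\ldots,d_{r-1})$ gives the module
$k[d_0,\ldots,d_{r-1}]\otimes k[t^q]$. Its cohomology is $\Theta_r[d_0,\ldots,d_{r-1}]$,
all of which lifts. The relation is the coboundary of $c^{2^i}$. For $q=2$ we have
$U=X_2$.

(b) For $q=4$ we get $y_2^2=D_0y_0^2+D_1y_1^2$, and for $q=8$ we get
\begin{equation}\label{relations}
y_3^4=D_0y_0^4+D_1y_1^4+D_2y_2^4,\qquad y_4^2=D_0y_1^2+D_1y_2^2+D_2y_3^2 .
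\end{equation}
The later $y_i$ are combinations of the earlier ones with coefficients in
$k[D_0,\ldots,D_{r-1}]$. So the stated monomials span $B$.

They remain independent in $\Omega/(y_0)$ over the field
$L=k(y_1,\ldots,y_{r-1},D_0,\ldots,D_{r-1})$. For $q=4$ this is because $y_2=d_1y_1$
there. For $q=8$, the element $y_3=d_1y_1+d_2y_2$ has degree $4$ over $L$, and
$y_4=d_0^2y_1+d_1^2y_2+d_2^2y_3$ does not lie in $L(d_1,d_2)$. This proves both freeness
and the equality $B\cap y_0\Omega=y_0B$, which gives the last assertion. \qed

\subsection{The rings $R_4$ and $R_8$}

The following is the main result of this section. The ring $R_4$ is known from [T];
we include its computation because the case $q=8$ uses it.

\begin{theorem}\label{small}
Let $q$ be $2$, $4$ or $8$.

{\bf (I)} The kernel $I$ of $R_q\to R_q[1/y_0]$ lies in $R_q^0$. The ring $R_q[1/y_0]$ is
generated by $y_0^{-1}$, the $y_i$ and the $f_j$. Both it and $R_q$ are reduced.

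{\bf (II)} $R_q$ is generated by $R_q^0$ as a $\Theta$-module.

{\bf (III)} We have $P_1=1$ and
\begin{align*}
P_2&=\frac1{(1-z)(1-sz)},\\
P_4&=\frac1{(1-z^4)(1-z^6)}\left(\frac z{1-z}+\frac{1+sz^4}{(1-sz)(1-sz^2)}\right),\\
P_8&=\Pi(s,z)-\Pi(-1,z)+\prod_{i=2}^8(1-z^i)^{-1},
\end{align*}
where, with $\Delta=(1-z^{16})(1-z^{24})(1-z^{28})$,
\begin{align*}
\Pi(s,z)={}&\frac{(1+sz^8)(1+s^2z^{16})(1+sz^{16})}{(1-sz)(1-sz^2)(1-sz^4)\,\Delta}
+\frac{z^4(1-z^{28})}{(1-sz)(1-z)(1-z^4)\,\Delta}\\
&-\frac{s(z^{17}+z^{25}+z^{29}+z^{31}+z^{32})+s^2z^{33}}{\Delta}.
\end{align*}
\end{theorem}

\proof The case $q=2$ is Lemma \ref{top}(a). In general, once $I\subset R^0$ is known,
$R$ embeds in $R^0\times R[1/y_0]$, and so is reduced if $R[1/y_0]$ is.

\medskip
\centerline{\bf The case $q=4$}
\smallskip

The three products $(x_i+x_j)(x_l+x_m)$, with $\{i,j,l,m\}=\{1,2,3,4\}$, have sum zero.
Grouping the factors of $F_4$ accordingly gives
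\begin{equation}\label{F4}
F_4(T)=(T^2+f_1T)^3+f_4(T^2+f_1T)+f_6 .
\end{equation}
So $f_1,f_4,f_6$ form a system of parameters for the polynomial ring generated by the
$x_i+x_j$, which is therefore free of rank $24$ over $k[f_1,f_4,f_6]$. The group $S_4$
acts faithfully on this polynomial ring. Galois theory and normality now give
$R_4^0=k[f_1,f_4,f_6]$.

By Lemma \ref{invert}, $R[1/y_0]=k[y_0^{\pm1},y_1,y_2,f_4]$. The map $\rho$ is injective
on this ring, as $y_0,y_1,y_2,D_1$ are algebraically independent in $\Omega$. By Lemma
\ref{top}(b) we get $R/I=\rho(R)=B$. Hence $H^2_\m(R)=H^2_\m(B)$, and this lies in
degrees $\le-1$ because $B$ is $\Theta_2$-free on generators of degree $\le1$. By Lemma
\ref{local}, for $i>0$ the differential $d_2$ embeds $I^i$ in $H^2_\m(R)^{i-1}=0$. Thus
$I=R^0\cap\ker\rho=f_1R^0$, and
\begin{equation}\label{R4}
R_4=\frac{k[f_1,f_4,f_6,y_0,y_1,y_2]}
{(f_1y_0,\ f_1y_1,\ f_1y_2,\ y_2^2+f_4y_1^2+f_6y_0^2)} .
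\end{equation}
All the assertions for $q=4$ follow.

\medskip
\centerline{\bf The case $q=8$: the kernel of $\rho$}
\smallskip

By Lemma \ref{invert} and (\ref{R4}), the ring $R[1/y_0]$ is reduced, has the stated
generators, and decomposes as a vector space into
$$k[y_0^{\pm1},y_1,y_2,y_3,f_{16},f_{24}]\{1,y_4\}\ \oplus\
f_4\,k[y_0^{\pm1},y_1,f_4,f_{16},f_{24}],$$
the displayed monomials being a basis. Lemma \ref{top}(b) gives $\rho(R)=B$. By
(\ref{dickson}), $\rho$ sends $f_4,f_{16},f_{24},f_{28}$ to $0,D_2,D_1,D_0$.

The field $k(y_0,y_1,y_2,y_3,D_1,D_2)$ contains $D_0$ by (\ref{relations}), so it has
transcendence degree $6$. It does not contain $y_4$, by Lemma \ref{top}(b). So $\rho$ is
injective on the first summand. Put $J=(\ker\rho)/I$. We get an exact sequence
\begin{equation}\label{JB}
0\to J\to R/I\to B\to0,\qquad J\subset J[1/y_0]=f_4\,k[y_0^{\pm1},y_1,f_4,f_{16},f_{24}].
\end{equation}

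To find the module structure of $J[1/y_0]$ we use a second restriction. Let
$h=x^4+h_1x^3+\cdots+h_4$ and $S=k[a,h_1,\ldots,h_4]$, where $a$ has weight $1$ and $h_i$
has weight $2i$. The point $h(x^2+ax)\in X_8(S)$ is fixed by the subgroup scheme
$t^2+at=0$ of $\Ga$. The cohomology of this subgroup with coefficients in $S$ is
$S[y_0]$. So we obtain a ring homomorphism $\sigma:R\to S[y_0]$, with
$$\sigma(y_i)=a^{2^i-1}y_0,\qquad \sigma(F_8)=(T+a)^4\,F_4^h(T^2+aT)^2 .$$
Here $F_4^h$ is (\ref{F4}) evaluated at $h$; the second formula holds because the roots of
$h(x^2+ax)$ come in four pairs $\{u,u+a\}$.

Let $\gamma=h_1^2$, $\alpha=f_4(h)^2$, $\beta=f_6(h)^2$, and
$C=k[y_0^{\pm1},a,\gamma,\alpha,\beta]$. Then $\sigma$ maps $R[1/y_0]$ into $C$. Expanding
$\sigma(F_8)$, we find that $\sigma(f_4)=\gamma$ and that
$$\sigma(f_{16})\equiv\alpha+a^{16},\qquad \sigma(f_{24})\equiv\beta+a^8\alpha,\qquad
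\sigma(f_{28})\equiv a^4\beta\pmod{\gamma C}.$$
By weights, $\sigma(f_{16})-\alpha\in k[a,\gamma]$ and
$\sigma(f_{24})-\beta\in k[a,\gamma,\alpha]$. Hence $\sigma$ identifies the $R$-module
$J[1/y_0]$ with $\gamma C$. Moreover,
\begin{equation}\label{Cbar}
\ov C:=C/(\gamma,\sigma f_{16},\sigma f_{24},\sigma f_{28})=k[y_0^{\pm1},a]/(a^{28}).
\end{equation}

We shall need one element that is missing from $J$:
\begin{equation}\label{missing}
\gamma a^5\notin J .
\end{equation}
Indeed, the coefficients $w_1,\ldots,w_8$ of $h(x^2+ax)$ are
$$0,\quad h_1,\quad ah_1,\quad a^4+a^2h_1+h_2,\quad a^3h_1,\quad a^2h_2+h_3,\quad ah_3,\quad h_4 .$$
The monomials of weight $9$ not involving $w_1$ are $w_2w_7$, $w_3w_6$, $w_3^3$,
$w_2^2w_5$, $w_2^3w_3$ and
$$w_4w_5=a^7h_1+a^5h_1^2+a^3h_1h_2,\qquad w_2w_3w_4=a^5h_1^2+a^3h_1^3+ah_1^2h_2 .$$
In each of the seven, the coefficients of $a^7h_1$, $a^5h_1^2$ and $ah_1^2h_2$ add up to
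zero. So no polynomial in the $w_i$ restricts to $a^5h_1^2$.

\medskip
\centerline{\bf The case $q=8$: the differential}
\smallskip

Since $a$ is a root of $\sigma(F_8)$, all its powers are integral over $\sigma(R^0)$. So
some power of each $\sigma(y_i)$ lies in $y_0\,\sigma(R)$. Therefore $J$ has the same local
cohomology at $\m$ as at $(y_0)$. As $B$ is $\Theta_3$-free, (\ref{JB}) gives
$$H^0_\m(R)=I,\quad H^1_\m(R)=\gamma C/J,\quad H^2_\m(R)=0,\quad H^3_\m(R)=H^3_\m(B)=:W .$$
Let $\delta:\gamma C\to\gamma C/J\to W$ be the map given by $d_2$. It lowers degree by one
and preserves weight. By Lemma \ref{local},
\begin{equation}\label{ss}
J^i=\ker(\delta|\gamma C^i)\quad\mbox{and}\quad
d_3:I^{i+1}\hookrightarrow W^{i-1}/\delta(\gamma C^i)\qquad\mbox{for all }i\ge0 .
\end{equation}
We will show that $\delta:\gamma C^i\to W^{i-1}$ is onto for $i\ge0$.

The module $W$ is free over $k[D_0,D_1,D_2]$ on the monomials in $y_0,\ldots,y_4$ having
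negative exponents of $y_0,y_1,y_2$, exponent of $y_3$ between $0$ and $3$, and exponent of
$y_4$ equal to $0$ or $1$. In particular $W^{i-1}=0$ for $i>2$. Let $\ov W$ and $\ov B$ be
the reductions modulo $(D_0,D_1,D_2)$. By (\ref{relations}),
$$\ov B=k[y_0,\ldots,y_4]/(y_3^4,y_4^2).$$
Let $\varepsilon:\ov W\to k$ be the coefficient of $y_3^3y_4/y_0y_1y_2$, a monomial of
degree $1$ and weight $33$. Then $(b,w)\mapsto\varepsilon(bw)$ is a perfect pairing of
$\ov B^{2-i}$ with $\ov W^{i-1}$.

The element $f_4$ acts as zero on $W$ and as $\gamma$ on $C$. So by (\ref{Cbar}) the map
$c\mapsto\delta(\gamma c)$ induces a $\Theta$-linear map $\ov\delta:\ov C\to\ov W$. By
(\ref{missing}) and (\ref{ss}), $\delta(\gamma a^5)$ is a non-zero element of $W^{-1}$ of
weight $9$. The weights in $\ov B^2$ are at most $24$, so $9$ is the lowest weight in
$W^{-1}$. Hence $\ov\delta(a^5)\ne0$, and so $\varepsilon\ov\delta\ne0$ by perfectness of
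the pairing. Comparing degrees and weights leaves only one possibility:
$$\varepsilon\ov\delta\ \mbox{ is the coefficient of }y_0^2a^{27}.$$

For $e=0,1,2$, the monomials of $\ov B^e$ map to the elements $y_0^ea^l$ of $\ov C$, where
$l$ runs {\it without repetition} through the set $\Sigma_e$ given by
$$\Sigma_0=\{0\},\quad\Sigma_1=\{0,1,3,7,15\},\quad
\Sigma_2=\{0,1,2,3,4,6,7,8,10,14,15,16,18,22\}.$$
All these exponents are less than $28$. Thus if $0\le i\le2$ and $b\in\ov B^{2-i}$ is
non-zero, there is an $l$ for which
$\varepsilon(b\,\ov\delta(y_0^ia^l))=\varepsilon\ov\delta(b\,y_0^ia^l)$ is non-zero. This
says that $\ov\delta$ maps $\ov C^i$ onto $\ov W^{i-1}$. By the graded Nakayama lemma,
$\delta$ maps $\gamma C^i$ onto $W^{i-1}$. Now (\ref{ss}) gives $I\subset R^0$, which
completes (I).

\medskip
\centerline{\bf The case $q=8$: generators and Poincar\'e series}
\smallskip

For $i\ge0$ we now have exact sequences
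$$0\to J^i/\gamma^2C^i\to\gamma C^i/\gamma^2C^i\to W^{i-1}\to0 .$$
They split over $k[f_{16},f_{24},f_{28}]$, because $W^{i-1}$ is free. So modulo these three
elements the first term has a basis $\gamma y_0^ia^l$ with $l\in L_i$, where
$L_i=\{0\le l\le27:\ 27-l\notin\Sigma_{2-i}\}$ and $\Sigma_e$ is empty for $e<0$.
Explicitly, $L_0=\Sigma_2$, the set $L_1$ omits only $12,20,24,26,27$, the set $L_2$ omits
only $27$, and the later ones omit nothing. In every case $L_{i+1}\subset L_i+\{0,1,3\}$.
Since also $\gamma^2C^{i+1}=y_0\gamma^2C^i$, Nakayama's lemma gives
$J^{i+1}=y_0J^i+y_1J^i+y_2J^i$. The modules $B$ and $I$ are generated in degree $0$ as
well. This proves (II).

Finally, for $i>0$ the weight series of $R^i$ is that of $B^i$, plus that of $\gamma C^i$,
minus that of $W^{i-1}$. These are the coefficients of $s^i$ in the three terms of $\Pi$.
So $P_8-\Pi$ is independent of $s$, and (\ref{euler}) determines it. This proves (III). \qed

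\subsection{Common factors}

Let $a,b\ge1$ and $Y=X_a\times X_b\times Y'$, with the diagonal action, where $Y'$ is a graded
affine space with a $\Ga$-action. For $0\le j\le\min(a,b)$ define
$$\mu_j:Y_j=X_j\times X_{a-j}\times X_{b-j}\times Y'\to Y,\qquad(e,f,g,y')\mapsto(ef,eg,y').$$
Here $X_0$ is a point, so $Y_0=Y$. Translating the factor $X_b$ alone by $\tau$ commutes with
the diagonal action. It gives a ring homomorphism $\theta:R(Y)\to R(Y)[\tau]$, which is the
identity at $\tau=0$. The filtration below is the algebraic form of the familiar
stratification of matrices by rank, and the use of $\theta$ follows Duflot [D].

\begin{lemma}\label{gcd}
{\bf (a)} $R(Y)$ has a finite filtration by $\Theta$-submodules whose quotients are the
$R(Y_j)$, with weights raised by $(a-j)(b-j)$.

{\bf (b)} The ring homomorphism $(\mu_j^*\theta)_{j\ge1}:R(Y)\to\prod_{j\ge1}R(Y_j)[\tau]$
is injective.
\end{lemma}

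\proof (a) Let $N_j\subset\O(Y)$ be the kernel of $\mu_j^*$, and put $N_j=\O(Y)$ for
$j>\min(a,b)$. Then $0=N_0\subset N_1\subset\cdots$. If $\varphi\in N_{j+1}$, then
$\mu_j^*\varphi$ vanishes whenever $f$ and $g$ have a common root, so it is divisible by their
resultant $\mathrm{Res}_j$. Hence $\mu_j^*$ embeds $N_{j+1}/N_j$ in
$\mathrm{Res}_j\cdot\O(Y_j)$. Put $(z)_i=(1-z)\cdots(1-z^i)$. Counting $a\times b$ matrices
over a finite field by rank gives the classical identity
$$\frac1{(z)_a(z)_b}=\sum_j\frac{z^{(a-j)(b-j)}}{(z)_j(z)_{a-j}(z)_{b-j}}.$$
So all these embeddings are isomorphisms.

Translating $g$ alone by $\tau$ takes $\mathrm{Res}_j\in R^0(Y_j)$ to a monic polynomial in
$\tau$. Since $R(Y_j)\to R(Y_j)[\tau]$ is injective, $\mathrm{Res}_j$ is not a zero divisor in
$R(Y_j)$. The composite
$$H^*(\Ga,N_{j+1}/N_j)\to H^*(\Ga,\O(Y)/N_j)\stackrel{\mu_j^*}{\longrightarrow}R(Y_j)$$
is multiplication by $\mathrm{Res}_j$, so it is injective. Thus the connecting homomorphisms
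vanish, and (a) follows.

(b) The same injectivity shows, by descending induction on $j$, that a class killed by all
$\mu_j^*$ with $j\ge1$ is a multiple of $\mathrm{Res}_0$. Suppose the kernel in (b) is
non-zero, and take a non-zero element $c$ of least weight in it. By coassociativity all
coefficients of $\theta(c)$ lie in the kernel, so $\theta(c)=c$. But $c=\mathrm{Res}_0\,c'$, so
$\theta(c)=\theta(\mathrm{Res}_0)\theta(c')$ has degree at least $ab$ in $\tau$. This is a
contradiction. \qed

For $2^l\mid n$ put
$$\chi_l(n)=\prod_{i=1}^{n/2^l}(1-z^{4^li})^{-1}.$$
If $2^r$ is the largest power of $2$ dividing $n$, define rational functions
$m_r(z),\ldots,m_0(z)$ successively by
\begin{equation}\label{mult}
\chi_l(n)=\sum_{j=l}^r m_j(z)\,\chi_l(2^j)\qquad(0\le l\le r).
\end{equation}

\begin{proposition}\label{series}
For every $n$, the ring $R_n$ has a filtration by $\Theta$-submodules, finite in each weight,
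whose quotients are copies of $R_1,R_2,\ldots,R_{2^r}$ with raised weights. The number of
copies of $R_{2^j}$ raised by $w$ is the coefficient of $z^w$ in $m_j$. In particular
$P_n=\sum_jm_jP_{2^j}$.
\end{proposition}

\proof For $c\ge0$, let $V_b(c)$ be the space of polynomials of degree $<b$, with the
translation action, where the coefficient of $x^{b-i}$ has weight $i+c$. In both $X_b$ and
$V_b(c)$, call $i$ the {\it index} of the coefficient of $x^{b-i}$. Consider products $Y$ of at
least one factor $X_{n_i}$, $n_i\ge1$, and some factors $V_b(c)$. The {\it level} $q$ of $Y$ is
the largest power of $2$ dividing all the $n_i$, and we require that it divide every $b$. If
$2^l\mid q$, put $\chi_l(Y)=\prod(1-z^{2^lw})^{-1}$, where $w$ runs over the weights of the
coordinates whose index is divisible by $2^l$. Otherwise put $\chi_l(Y)=0$. This extends the
definition of $\chi_l(n)$. We prove the proposition for all such $Y$.

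One factor of $Y$ is $X_{qm}$ with $m$ odd. Each of its points can be written uniquely as
$$g^m+h_2g^{m-2}+\cdots+h_m,\qquad g\in X_q,\quad\deg h_j<q .$$
(Here $g$ is the approximate $m$th root of Abhyankar and Moh. Its coefficients are found
successively, as $m=1$ in $k$.) Expand the points of the other factors in powers of $g$ as well.
This gives an equivariant isomorphism
$$Y\cong X_q\times V_q(c_1)\times\cdots\times V_q(c_p).$$
It preserves the list of weights and of indices mod $q$, and hence every $\chi_l$. We use
induction on $q$, and then on $p$. The case $p=0$ is trivial.

Write $Y=X_q\times V_q(c)\times Y'$, and identify $X_q\times V_q(c)$ with $X_q\times X_q$ by
$(f,h)\mapsto(f,f+h)$. Then $\mu_{q-i}$ becomes $(e,f,h)\mapsto(ef,eh)$. It commutes with
scaling $h$, and $\mathrm{Res}_{q-i}$ is homogeneous of degree $i$ in $h$. So the filtration of
Lemma \ref{gcd}(a) respects the degree in $h$. In the present weights, its quotients are the
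rings $R(Y^{(i)})$ raised by $i^2+ci$, where
$$Y^{(i)}=X_{q-i}\times X_i\times V_i(c)\times Y'\qquad(0\le i\le q).$$
The product $Y^{(0)}$ has smaller $p$, those with $0<i<q$ have smaller level, and $Y^{(q)}=Y$
occurs with a positive shift. Iterating on this last term gives the required filtration.

To identify the multiplicities, it suffices to check that
$\chi_l(Y)=\sum_iz^{i^2+ci}\chi_l(Y^{(i)})$. We may assume $2^l\mid q$, and then only the $i$
divisible by $2^l$ contribute. The filtration of $\O(X_N\times X_N)$ by the ideals $N_j$ of
Lemma \ref{gcd}, with $u$ recording the degree in $h$, gives for every $N$ the identity
$$\frac1{(z)_N\prod_{j=1}^N(1-uz^j)}
=\sum_{i=0}^N\frac{u^iz^{i^2}}{(z)_{N-i}(z)_i\prod_{j=1}^i(1-uz^j)} .$$
Take $N=q/2^l$ and substitute $(z^{4^l},z^{2^lc})$ for $(z,u)$. The result is the required
equality, with the common factor coming from $Y'$ removed. \qed

\section{The action of the centre}

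Let $Z$ be the centre of $G(n)$, that is, $U(1)$ for $G=U$ and $\{\pm1\}$ otherwise. Put
$\kappa=1,2,4$ for $G=O,U,Sp$. Then $H^*(BG(n))=\O(X_n)$, with weight $w$ placed in degree
$\kappa w$, and $H^*(BZ)=k[t]$. The topological group $BZ$ acts on $BG(n)$ by tensor product. In
cohomology this adds $t$ to every root for $G=O,U$, and adds $t^4$ for $G=Sp$.

Let $L=G(n_1)\times\cdots\times G(n_p)$, with $Z$ embedded diagonally, and let
$Y=X_{n_1}\times\cdots\times X_{n_p}$. The space $B(L/Z)$ is the homotopy quotient of $BL$ by
$BZ$. The bar filtration gives the Rothenberg--Steenrod spectral sequence ([R-S], [T]), which is
natural and multiplicative and converges to $H^*(B(L/Z))$. Its $E_2$-term is
$\mathrm{Cotor}_{H^*(BZ)}(k,H^*(BL))$. By (\ref{complex}) this is
$$E_2(L)=\begin{cases}R(Y)&\mbox{for }G=O,U,\\
k[\eta_2,\eta_3]\otimes R(Y)&\mbox{for }G=Sp.\end{cases}$$
An element of $R(Y)$ of degree $i$ and weight $w$ has total degree $i+\kappa w$. The classes
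$\eta_2,\eta_3$ of the cocycles $t,t^2$ have total degrees $2,3$. The edge homomorphism is the
pullback to $BL$.

\begin{lemma}\label{cycles}
The elements $y_i$, $\eta_i$ and $f_j$ of $E_2(G(n))$ are permanent cycles.
\end{lemma}

\proof The $y_i$ and $\eta_i$ come from the spectral sequence for $BZ$ acting on a point. This
converges to the cohomology of $BBZ=K(\Z/(2),2)$ or $K(\Z,3)$, and it collapses by Serre's
computation of these rings. By the splitting principle, $f_j$ is the Stiefel--Whitney class
$w_{\kappa j}$ of the adjoint representation, which is a representation of $PG(n)$. \qed

Call $L$ {\it good} if $E_2(L)$ is reduced and the spectral sequence collapses at $E_2$.

\begin{lemma}\label{reduce}
If $G(q)$ is good for every power $q\ge1$ of $2$ which divides all the $n_i$, then $L$ is good.
\end{lemma}

\proof Both properties pass to the source of a map of multiplicative spectral sequences which is
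injective on $E_2$. We use induction on $\sum n_i$.

First let $L=G(a)\times G(b)\times L'$. For $1\le j\le\min(a,b)$ put
$L_j=G(j)\times G(a-j)\times G(b-j)\times L'$. These groups are good by induction. The homomorphism
$$Z\times L_j\to L,\qquad(\zeta,e,f,g,l')\mapsto(e\oplus f,\ \zeta(e\oplus g),\ l')$$
takes the diagonal $Z\subset L_j$ to the diagonal $Z\subset L$. The spectral sequence of its source
is that of $L_j$ tensored with $H^*(BZ)$. On $E_2$ it induces $\mu_j^*\theta$, where for $G=Sp$ we
tensor with $k[\eta_2,\eta_3]$ and take $\tau$ to be the fourth power of the generator of
$H^*(BZ)$. So $L$ is good by Lemma \ref{gcd}(b).

Next let $L=G(n)$, where $n$ is not a power of $2$, and let $q$ be the largest power of $2$ dividing
$n$. The ring $\O(X_q\times X_{n-q})$ is free over $\O(X_n)$ of odd rank $\binom nq$, so the trace is
an equivariant retraction. Hence $E_2(L)$ embeds in $E_2(G(q)\times G(n-q))$, and the first case
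applies. \qed

\section{Cohomology of $BPG(n)$ when $16\nmid n$}

We can now prove the first half of the main result.

\begin{theorem}\label{main}
Let $G$ be $O$, $U$ or $Sp$, and suppose that $16$ does not divide $n$.

{\bf (1)} The Rothenberg--Steenrod spectral sequence collapses. The associated graded ring of
$H^*(BPG(n))$ is $R_n$ for $G=O,U$, and is $k[\eta_2,\eta_3]\otimes R_n$ for $G=Sp$.

{\bf (2)} The ring $H^*(BPG(n))$ is reduced. Each class is determined by its restrictions to the
elementary abelian $2$-subgroups.

{\bf (3)} The image of $H^*(BPG(n))$ in $H^*(BG(n))$ is the ring $R_n^0$ of all translation invariant
symmetric polynomials. Any homogeneous lifts of a homogeneous basis of $R_n^0$ generate $H^*(BPG(n))$
as a module over $H^*(BBZ)$.

{\bf (4)} With $P_1,P_2,P_4,P_8$ as in Theorem \ref{small}, and $r$, $m_j$ as in (\ref{mult}), the
Poincar\'e series of $H^*(BPG(n))$ is
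$$\sum_{j=0}^r m_j(z^\kappa)\,P_{2^j}(z,z^\kappa)$$
for $G=O,U$. For $G=Sp$ it is this expression divided by $(1-z^2)(1-z^3)$.
\end{theorem}

\proof As $R_1=k$, the group $G(1)$ is good by Lemma \ref{cycles}. So $G(1)^q$ is good by Lemma
\ref{reduce}.

Let $q$ be $2$, $4$ or $8$. Then $E_2(G(q))$ is reduced by Theorem \ref{small}(I). Suppose that
$E_e=E_2$, and let $c\in E_e$. By the same theorem, $y_0^Nc$ is a polynomial in the $y_i$, $\eta_i$
and $f_j$ for large $N$. So $y_0^Nd_e(c)=0$ by Lemma \ref{cycles}. Hence $d_e(c)$ lies in $R_q^0$, or
in $k[\eta_2,\eta_3]\otimes R_q^0$ for $G=Sp$. This subring embeds in $E_2(G(1)^q)$, where all
differentials vanish. So $d_e(c)=0$, and $G(q)$ is good.

By Lemma \ref{reduce}, $G(n)$ is good. This proves (1). A ring with a separated filtration whose
associated graded ring is reduced is itself reduced. By Quillen [Q], a class vanishing on all
elementary abelian $2$-subgroups is nilpotent. This proves (2). By Proposition \ref{series} and
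Theorem \ref{small}(II), $R_n$ is generated by $R_n^0$ over $\Theta$. With (1), this gives (3).
Finally, (4) follows from (1) and Proposition \ref{series}. \qed

\example The Poincar\'e series of $H^*(BPO(8))$ is
$$P_8(z,z)=1+z+2z^2+2z^3+3z^4+5z^5+7z^6+8z^7+12z^8+15z^9+\cdots,$$
and that of its image in $H^*(BO(8))$ is
$$P_8(0,z)=1+z+z^2+z^3+2z^4+3z^5+4z^6+5z^7+7z^8+9z^9+\cdots.$$

\rem Kubrak and Scavia [K-S] construct a spectral sequence with $E_2$-term $R_n$ which converges to
the Hodge cohomology of the stack $BPGL_n$ over $k$. In each degree, Hodge cohomology is at least as
large as de Rham cohomology, which by a theorem of Kubrak and Prikhodko is at least as large as
$H^*(BPU(n))$ (see the introduction of [K-S]). So Theorem \ref{main}(1) shows that all three have the
same dimensions whenever $16\nmid n$. This is the argument by which [K-S] treat $n\equiv2\pmod4$.

\section{Nilpotent classes when $16\mid n$}

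Let $G$ be $O$ or $U$, so that $Z=G(1)$. Let $E$ be an elementary abelian $2$-group of order at least
$16$, written additively, with basis $v,e_1,e_2,e_3,\ldots$. Let $E_0$ be the span of all the $e_i$.
Put
$$T=Z^E/Z,\qquad K=T\rtimes\langle v\rangle,\qquad\Gamma=T\rtimes E,$$
where $E$ permutes the coordinates by translation. Then $H^*(BT)$ is the subring $S$ of
$k[x_g:g\in E]$ generated by the $x_g+x_h$. It is killed by $\pa=\sum_g\pa/\pa x_g$. Write $S_i$ for
its part of polynomial degree $i$.

Consider the element
$$b=(x_0+x_{e_1})(x_{e_3}+x_{e_2+e_3})\in S_2 .$$
Each of its four monomials $x_px_r$ is fixed by the non-zero element $p+r$ of $E_0$. Hence
\begin{equation}\label{tracezero}
\sum_{g\in E_0}gb=0 .
\end{equation}
Let $N$ be the Evens norm [E] for the double covering $BT\to BK$, and put
$$\xi=\tr_K^\Gamma N(b)\in H^{4\kappa}(B\Gamma).$$
In the spectral sequence $H^*(E,S)\Rightarrow H^*(B\Gamma)$, no differential hits the bottom row,
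because $\Gamma\to E$ has a section. So the cocycle $g\mapsto x_g+x_0$ with values in $S_1$ survives.
Let $\zeta\in H^{\kappa+1}(B\Gamma)$ be a class which it represents. Note that $\zeta$ restricts to
zero on $T$.

\begin{lemma}\label{vanish}
The class $\zeta\xi$ vanishes on every elementary abelian $2$-subgroup $A$ of $\Gamma$.
\end{lemma}

\proof The transfer to $A$ from a proper subgroup is zero, and $K$ is normal in $\Gamma$. So the double
coset formula gives $\xi|_A=0$ unless $A\subset K$. If $A\subset T$, then $\zeta|_A=0$. In the remaining
case $\xi|_A=\sum_{g\in E_0}N(gb)|_A$. We have $N(c+c')=N(c)+N(c')+\tr_T^K(c\cdot vc')$, and the last
term vanishes on $A$ since $A\not\subset T$. So $\xi|_A=0$ by (\ref{tracezero}). \qed

\begin{lemma}\label{nonzero}
The class $\zeta\xi$ is not zero.
\end{lemma}

\proof The restriction of $\xi$ to $T$ is $f=\sum_{g\in E_0}g(b\cdot vb)$. So $\zeta\xi$ is represented
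in $H^1(E,S_5)$ by the cocycle $g\mapsto(x_g+x_0)f$. No differential hits this column, so it suffices to
show that the cocycle is not a coboundary.

Suppose it is the coboundary of $\varphi\in S_5$. Then $\Phi=x_0f+\varphi$ is an $E$-invariant element of
$k[x_g]$, and $\pa\Phi=f$. The group $E$ permutes the monomials of odd degree freely, so
$\Phi=\sum_{g\in E}g\Phi'$ for some quintic $\Phi'$. Thus $f=\sum_{g\in E}g\,\pa\Phi'$.

On the other hand, write $b=b_1+b_2+b_3+b_4$, where
$$b_1=x_0x_{e_3},\quad b_2=x_{e_1}x_{e_3},\quad b_3=x_0x_{e_2+e_3},\quad b_4=x_{e_1}x_{e_2+e_3},$$
and put $\psi=\sum_{i<j}b_i\cdot vb_j$. Then $b\cdot vb=\psi+v\psi+\sum_ib_i\cdot vb_i$. Each
$b_i\cdot vb_i$ has a non-trivial stabilizer in $E_0$, so $f=\sum_{g\in E}g\psi$. Therefore
$\psi+\pa\Phi'$ lies in the kernel of $\sum_{g\in E}g$. This kernel is spanned by the monomials with
non-trivial stabilizer and by the sums $c+gc$.

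Choose an alternating trilinear form $\omega:E^3\to k$ with $\omega(v,e_1,e_2)=1$. Regard it as a linear
form on cubics by $x_px_rx_s\mapsto\omega(p,r,s)$, and let $\nu=\omega\circ\pa$ on quartics. Explicitly,
$$\nu(x_{p_0}x_{p_1}x_{p_2}x_{p_3})=\omega(p_0+p_1,\ p_0+p_2,\ p_0+p_3).$$
So $\nu$ is $E$-invariant. It vanishes on the monomials with non-trivial stabilizer, which have the form
$x_px_{p+g}x_rx_{r+g}$. Also $\nu\pa=0$, since $\pa^2=0$. It follows that $\nu(\psi)=\nu(\pa\Phi')=0$.

But $\nu(x_px_r\cdot v(x_{p'}x_{r'}))=\omega(p+r,\ p+p'+v,\ r+r'+v)$. Add the terms of $\psi$ with indices
$12$ and $34$, those with indices $13$ and $24$, and those with indices $14$ and $23$. We get
$$\nu(\psi)=\omega(e_2,e_1+v,v)+\omega(e_1,v,e_2+v)+\omega(e_1,e_1+v,e_2+v)=1+1+1\ne0 .$$
This contradiction proves the lemma. \qed

\begin{theorem}\label{nilpotent}
If $16$ divides $n$, then each of $H^*(BPO(n))$, $H^*(BPU(n))$ and $H^*(BPSp(n))$ contains a non-zero
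nilpotent element, and so is not detected on elementary abelian $2$-subgroups.
\end{theorem}

\proof We use the following facts about Lannes' functor $T_A$, where $A$ is an elementary abelian
$2$-group ([L]; see also [He]). It is exact and takes unstable algebras to unstable algebras. For a compact
Lie group $H$, the algebra $T_AH^*(BH)$ is the product of the rings $H^*(BC_H(\phi A))$, over the conjugacy
classes of homomorphisms $\phi:A\to H$, where $C_H$ denotes the centralizer. If $H^*(BH)$ is reduced, then by
[Q] it embeds in a finite product of cohomology rings of elementary abelian groups. Applying $T_A$ shows
that $H^*(BC_H(A))$ is then reduced for every elementary abelian $A\subset H$. So it is enough to find one
centralizer whose cohomology is not reduced.

Let $G$ be $O$ or $U$, and write $n=|E|\,m$ with $m$ odd and $E$ as above. Divide the coordinates into blocks
of size $m$ indexed by $E$. Let $A\subset PG(n)$ consist of the block scalar matrices $(\chi(g))_{g\in E}$,
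where $\chi:E\to\{\pm1\}$ is a character. A matrix which commutes with all of these up to scalars permutes the
blocks by a translation of $E$. So the centralizer of $A$ is $H'=(G(m)^E/Z)\rtimes E$.

Scalar blocks give a homomorphism $\Gamma\to H'$, and determinants of blocks give a homomorphism
$H'\to\Gamma$. The composite is the identity on $E$ and the $m$th power on $T$, so it is an isomorphism in
mod $2$ cohomology. Hence $H^*(B\Gamma)$ is a subring of $H^*(BH')$. By Lemmas \ref{vanish} and \ref{nonzero}
and [Q], it contains the non-zero nilpotent element $\zeta\xi$.

Finally, in $PSp(n)$ the scalar quaternions $i$ and $j$ generate a subgroup $(\Z/(2))^2$. Its centralizer is
$(\Z/(2))^2\times PO(n)$, so this case follows from the orthogonal one. \qed

\section{The quadric invariants in $H^*(BGO(2m))$}

The quadric invariants of [H-N-2] form the subring $PH^*(BGO(n))$ of classes which do not change when a
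quadratic bundle is tensored with a line bundle. Let $\lambda\in H^2(BGO(n))$ be the Euler class of the line
bundle in which the universal form takes its values.

\begin{proposition}
Let $n=2m$ be not divisible by $16$. Then there is an exact sequence
$$0\to\lambda k[\lambda]\otimes R_m^0\to PH^*(BGO(n))\to R_n^0\to0,$$
where weight $w$ in $R_m^0$ is placed in degree $4w$. Hence the Poincar\'e series of the ring of quadric
invariants is
$$P_n(0,z)+\frac{z^2}{1-z^2}\,P_m(0,z^4).$$
\end{proposition}

\proof A quadric invariant restricts to a translation invariant element of $H^*(BO(n))$. Classes pulled back
from $B(GO(n)/\C^*)\simeq BPO(n)$ are quadric invariants, so the map to $R_n^0$ is onto by Theorem
\ref{main}(3).

By Section 4.3 of [H-N-1], the kernel of $H^*(BGO(n))\to H^*(BO(n))$ is
$\lambda k[\lambda,b_4,\ldots,b_{4m}]$, where the $b_{4i}$ are the even Chern classes mod $2$. By Section 5 of
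that paper, restriction to the maximal torus identifies $k[\lambda,b_4,\ldots,b_{4m}]$ with the ring of
symmetric polynomials over $k[\lambda]$ in the $m$ elements $x_i^2+\lambda x_i$, where the $x_i$ have degree
$2$. Tensoring with a line bundle of Euler class $t$ fixes $\lambda$ and adds $t^2+\lambda t$ to each of these
elements. So the invariant part of the kernel is $\lambda k[\lambda]\otimes R_m^0$. \qed

\section*{References}\addcontentsline{toc}{section}{References}

\noindent[C-G] Crowley, D. and Gu, X. : On $H^*(BPU_n;\Z)$ and Weyl group invariants. arXiv:2103.03523.

\noindent[D] Duflot, J. : Depth and equivariant cohomology. Comment. Math. Helv. {\bf 56} (1981).

\noindent[E] Evens, L. : {\sl The cohomology of groups}, Oxford Univ. Press, 1991.

\noindent[F] Fan, F. : Counterexamples to a conjecture of Adams. arXiv:2501.07797.

\noindent[F-Z-Z-Z] Fan, F., Zha, J., Zhang, Z. and Zhong, L. : Cohomology of $BPU_n$ and rings of invariants
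of Weyl groups. arXiv:2407.16297.

\noindent[Gr] Greenlees, J. P. C. : Commutative algebra in group cohomology. J. Pure Appl. Algebra {\bf 98}
(1995).

\noindent[Gu] Gu, X. : On the cohomology of the classifying spaces of projective unitary groups.
arXiv:1612.00506.

\noindent[He] Henn, H.-W. : Cohomology of groups and unstable modules over the Steenrod algebra. In
{\sl Homotopy theoretic methods in group cohomology}, Birkh\"auser, 2001.

\noindent[H-N-1] Holla, Y. I. and Nitsure, N. : Characteristic classes for $GO(2n,\C)$. arXiv preprint, March
2000, revised May 2000.

\noindent[H-N-2] Holla, Y. I. and Nitsure, N. : Topology of quadric bundles. arXiv:math/0008104.

\noindent[Ka] Kameko, M. : Nilpotent elements in the cohomology of the classifying space of a connected Lie
group. arXiv:1906.04499.

\noindent[K-M] Kono, A. and Mimura, M. : On the cohomology of the classifying spaces of $PSU(4n+2)$ and
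$PO(4n+2)$. Publ. RIMS Kyoto Univ. {\bf 10} (1975), 691--720.

\noindent[K-Y] Kono, A. and Yagita, N. : Brown--Peterson and ordinary cohomology theories of classifying spaces
for compact Lie groups. Trans. Amer. Math. Soc. {\bf 339} (1993).

\noindent[K-S] Kubrak, D. and Scavia, F. : Eilenberg--Moore spectral sequence and Hodge cohomology of
classifying stacks. arXiv:2208.13551.

\noindent[L] Lannes, J. : Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe
ab\'elien \'el\'ementaire. Publ. Math. IH\'ES {\bf 75} (1992).

\noindent[Q] Quillen, D. : The spectrum of an equivariant cohomology ring I. Ann. of Math. {\bf 94} (1971).

\noindent[R-S] Rothenberg, M. and Steenrod, N. E. : The cohomology of classifying spaces of $H$-spaces. Bull.
Amer. Math. Soc. {\bf 71} (1965).

\noindent[T] Toda, H. : Cohomology of classifying spaces. In {\sl Homotopy theory and related topics}, Adv.
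Stud. Pure Math. {\bf 9}, 1987.

\end{document}
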